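\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\BM}{\partial\mathcal{M}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Up}{{\Uparrow}\,}
\newcommand{\up}{{\uparrow}\,}
\newcommand{\un}{\mathbf{1}}
\newcommand{\esp}{\mathbb{E}}
\DeclareMathOperator{\In}{In}
\newcommand{\proofof}[1]{\par\bigskip\noindent\textbf{Proof of #1.}\quad}

\begin{document}

\title{\bfseries Uniform Measures on Trace Monoids:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Abbes and Mairesse showed that a uniform trace of large length
  converges in law to a uniform measure at infinity, that this measure
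  is a product over the irreducible components of the monoid, and that
  its cliques form an explicit Markov chain. We give a short proof of
  these results, starting from the definition of a trace monoid. The
  hardest ingredient is the uniqueness of the root of smallest modulus
  of the M\"obius polynomial. By collapsing repeated letters, we reduce
  it to the triangle inequality.

  \medskip\noindent\textbf{Keywords:} trace monoid, uniform measure,
  M\"obius polynomial, lexicographic normal form
\end{abstract}

\section{Introduction}
\label{sec:intro}

One way of sampling a large combinatorial object, or of estimating its
statistics, is to find an infinite random object which it resembles
locally and which is easier to simulate. This paper is about the case
of \emph{traces}, that is, of words in which some prescribed pairs of
letters are allowed to commute. Traces were introduced by Cartier and
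Foata~\cite{CF}. They are also known as heaps of pieces~\cite{V}, and
they describe the executions of concurrent systems.

For a trace monoid~$\M$, the infinite object was identified by Abbes
and Mairesse~\cite{AM}, building on their study~\cite{AMB} of the
irreducible case. The uniform distributions on traces of length~$k$
converge to a \emph{uniform measure at infinity}. Under this measure, a
given trace~$x$ is a prefix with probability~$p_0^{|x|}$, where $p_0$
is the root of smallest modulus of the M\"obius polynomial of~$\M$. The
measure factorizes over the irreducible components of~$\M$, and it is
realized by a finite Markov chain.

The difficulty is easy to locate. If $\lambda(k)$ is the number of
traces of length~$k$, then $x$ is a prefix of a proportion
$\lambda(k-|x|)/\lambda(k)$ of them. Knowing the exponential growth
rate of $\lambda(k)$ does not show that this ratio converges, since
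other roots of modulus~$p_0$ could make it oscillate. Goldwurm and
Santini~\cite{GS} excluded such roots by Perron--Frobenius theory; see
also Krob, Mairesse and Michos~\cite{KMM}. Csikv\'ari~\cite{Cs} gave
another proof, by induction on subgraphs and a study of quotients of
their polynomials, which Prakash and Sharma~\cite{PS} have made
quantitative.

The proof in~\cite{AM} quotes this theorem on roots. It also quotes the
strong connectivity of the graph of cliques, the existence of least
upper bounds of traces, and the Markov property at~$p_0$
from~\cite{AMB}. It builds the measure by one compactness argument and
obtains the convergence by a second one. Among later works, the
extension to Artin--Tits monoids~\cite{AGJM} rests on Perron--Frobenius
theory for primitive matrices, and the sampling algorithms
of~\cite{AJ} take both the measure and the theorem on roots as given.

We prove the same results without quoting any of these facts. First,
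repeating a letter does not affect whether a word is in lexicographic
normal form. The growth series of~$\M$ is therefore a series in
$z/(1-z)$ with non-negative coefficients, and the theorem on roots
follows from $|z|+|1-z|\geq1$. This step uses no matrix, no induction
on subgraphs and no irreducibility assumption. Second, one
inclusion--exclusion identity turns the limit of
$\lambda(k-|x|)/\lambda(k)$ into the limit law of the first cliques.
Existence, uniqueness, convergence and the Markov property are all read
off the resulting formula. Last, the positivity of the chain comes from
an explicit path of length two. The only outside tools are partial
fractions and Kolmogorov's extension theorem for a finite state space.

Several ingredients are borrowed. The lexicographic normal form is that
of Anisimov and Knuth~\cite{AK}. The substitution $z/(1-z)$ is well
known: it relates heaps to strict heaps (see for instance~\cite{B}),
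and the growth of a trace monoid to that of a right-angled Coxeter
group~\cite{AP}. The inclusion--exclusion identity is a pointwise form
of a computation made in~\cite{AMB,AM}. Our main contribution is to
deduce the theorem on roots from the substitution, a use of it that we
have not seen elsewhere. It is analogous to the familiar fact that a
Markov chain with a loop at every state is aperiodic.

The paper is organized as follows. Section~\ref{sec:warm} shows the
argument on a three-letter monoid. Section~\ref{sec:main} states the
lemmas and the main theorem. Section~\ref{sec:finite} derives the
results of~\cite{AM} on the Parry measure and on average costs. All
proofs are given in the Appendix.

\section{Warm-up: one commutation relation}
\label{sec:warm}

Take three letters $a,b,d$ and the single relation $ab=ba$. Each trace
is represented by exactly one word without the factor~$ba$. This
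constraint does not see the lengths of runs: $aabddda$ satisfies it
because $abda$ does. Let $R(t)=1+3t+5t^2+8t^3+\cdots$ count the words
which avoid $ba$ and have no two equal consecutive letters. Expanding
each letter into a non-empty run gives:
\[
  \sum_{k\geq0}\lambda(k)z^k=R\Bigl(\frac z{1-z}\Bigr)
  =1+3z+8z^2+21z^3+\cdots
\]
On a circle $|z|=r<1$, the modulus of $z/(1-z)$ is maximal at $z=r$ and
nowhere else. Since $R$ has non-negative coefficients, the growth
series can only be singular at the positive point~$p_0$ of its circle
of convergence. Here the series is $1/(1-3z+z^2)$, and
$p_0=(3-\sqrt5)/2$.

Hence a long uniform trace starts with~$x$ with probability close
to~$p_0^{|x|}$. Its set of possible first letters is exactly $\{a\}$
when it starts with $a$ but not with~$ab$, which has limit probability
$p_0-p_0^2$. The general proof consists of these two observations.

\section{The uniform measure of a general trace monoid}
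\label{sec:main}

\paragraph{Traces and cliques.}

Let $A$ be a finite non-empty alphabet and let $I$ be a symmetric and
irreflexive relation on~$A$. Two letters are \emph{independent} if they
are related by~$I$, and \emph{dependent} otherwise; in particular every
letter is dependent on itself. The trace monoid $\M=\M(A,I)$ consists
of the words over~$A$, up to swaps of adjacent independent letters. We
write $|x|$ for the length of a trace, and $x\leq y$ if $y=x\cdot w$
for some $w\in\M$. We put $\M_k=\{x\in\M:|x|=k\}$ and
$\lambda(k)=\#\M_k$, and we denote by $\nu_{\M_k}$ the uniform
distribution on~$\M_k$.

A \emph{clique} is a set, possibly empty, of pairwise independent
letters. It is identified with the product of its letters, and $\C$ is
the set of cliques. Let $D(c)$ be the set of letters dependent on at
least one letter of~$c$, and write $c\to c'$ if $c'\subseteq D(c)$. A
sequence of cliques is \emph{admissible} if $c_i\to c_{i+1}$ for
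all~$i$. Note that the empty clique can only be followed by itself.

For a word~$w$, let $\In(w)$ be the set of letters $a$ of~$w$ whose
first occurrence is preceded only by letters independent of~$a$. The
next lemma is classical and goes back to~\cite{CF}; we include a proof
for completeness.

\begin{lemma}
  \label{lem:basic}
  \begin{enumerate}[\upshape(a)]
  \item The monoid $\M$ is left cancellative. The set $\In(w)$ depends
    only on the trace of~$w$. For $x\in\M$ and $c\in\C$, one has
    $c\leq x$ if and only if $c\subseteq\In(x)$.
  \item Every $x\in\M$ is the product of a unique admissible sequence
    $(c_i)_{i\geq1}$ which is eventually empty, called its\/
    \emph{Cartier--Foata normal form}. Moreover $c_1=\In(x)$.
  \item Put $\kappa_n(x)=c_1\cdots c_n$. If $x\leq y$, then
    $\kappa_n(x)\leq\kappa_n(y)$ for all~$n$.
  \end{enumerate}
\end{lemma}

The \emph{height} $\tau(x)$ is the number of non-empty cliques in the
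normal form of~$x$.

\paragraph{Infinite traces. Cylinders.}

Let $\Mbar$ be the set of all infinite admissible sequences, with the
product topology and its Borel $\sigma$-algebra. It is compact and
metrizable, and it contains~$\M$ through normal forms. The
\emph{boundary} $\BM=\Mbar\setminus\M$ consists of the admissible
sequences of non-empty cliques. For $\xi\in\Mbar$, let $C_n(\xi)$ be
the $n$th term of~$\xi$, and let $\kappa_n(\xi)=C_1(\xi)\cdots
C_n(\xi)$. As in~\cite{AM}, the relation $\zeta\leq\xi$ on $\Mbar$
means that $\kappa_n(\zeta)\leq\kappa_n(\xi)$ for all~$n$. By
Lemma~\ref{lem:basic}(c), it extends the order of~$\M$.

For $x\in\M$ and for an admissible sequence $(c_1,\dots,c_n)$, we put:
\begin{gather*}
  \Up x=\{\xi\in\Mbar:x\leq\xi\},\qquad \up x=\Up x\cap\BM,\\
  [c_1,\dots,c_n]=\{\xi\in\Mbar:C_1(\xi)=c_1,\dots,C_n(\xi)=c_n\}.
\end{gather*}

\begin{lemma}
  \label{lem:cyl}
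  \begin{enumerate}[\upshape(a)]
  \item Let $x\in\M$, $\xi\in\Mbar$ and $n\geq\tau(x)$. Then
    $x\leq\xi$ if and only if $x\leq\kappa_n(\xi)$.
  \item Let $(c_1,\dots,c_n)$ be admissible, with $n\geq1$, and let
    $x=c_1\cdots c_{n-1}$. Then, as functions on~$\Mbar$:
    \begin{equation}
      \label{eq:incl}
      \un_{[c_1,\dots,c_n]}=\sum_{c\in\C\,:\,c\supseteq c_n}
      (-1)^{|c|-|c_n|}\,\un_{\Up(x\cdot c)}.
    \end{equation}
  \end{enumerate}
\end{lemma}

Thus our topology is the coarsest one in which all the sets $\Up x$ are
both open and closed, which is the topology used in~\cite{AM}, and
these sets generate the Borel $\sigma$-algebra.

\paragraph{Repeated letters. Principal root.}

The \emph{growth series} and the \emph{M\"obius polynomial} of $\M$
are:
\[
  G(z)=\sum_{x\in\M}z^{|x|},\qquad
  \mu(z)=\sum_{c\in\C}(-1)^{|c|}z^{|c|}.
\]
We define $p_0$ as the radius of convergence of~$G$. Since
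$1\leq\lambda(k)\leq|A|^k$, we have $0<p_0\leq1$.

\begin{lemma}
  \label{lem:runs}
  There is a power series $R$ with non-negative coefficients such that
  $G(z)=R\bigl(z/(1-z)\bigr)$ for $|z|<p_0$, the right-hand side being
  absolutely convergent.
\end{lemma}

\begin{proposition}
  \label{prop:root}
  One has $G=1/\mu$. The number $p_0$ is a root of~$\mu$, and all other
  roots have larger modulus. Consequently, for every $j\geq0$:
  \begin{equation}
    \label{eq:ratio}
    \lim_{k\to\infty}\lambda(k-j)/\lambda(k)=p_0^{\,j}.
  \end{equation}
\end{proposition}

Hence $p_0$ is the \emph{principal root} of $\M$ in the sense
of~\cite{AM}.

\paragraph{Existence, convergence, decomposition and realization.}

Let $A_1,\dots,A_r$ be the connected components of the graph on $A$
whose edges join dependent letters. The trace monoids
$\M^{(1)},\dots,\M^{(r)}$ obtained by restricting $I$ to these
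alphabets are the \emph{irreducible components} of~$\M$, and $\M$ is
\emph{irreducible} if $r=1$. Given $p>0$, we define for $c\in\C$:
\[
  h(c)=\sum_{c'\in\C\,:\,c'\supseteq c}(-1)^{|c'|-|c|}p^{|c'|},
  \qquad g(c)=h(c)/p^{|c|}.
\]

The following statement gathers Theorems~3, 4 and~5 and Propositions~1
and~2 of~\cite{AM}, in the numbering of the arXiv version.

\begin{theorem}[Abbes and Mairesse]
  \label{thm:main}
  Let $\M$ be a trace monoid and let $0<p\leq p_0$.
  \begin{enumerate}[\upshape(1)]
  \item \emph{Existence and uniqueness.} Exactly one probability
    measure $\nu_p$ on $\Mbar$ satisfies $\nu_p(\Up x)=p^{|x|}$ for all
    $x\in\M$. If $p<p_0$, it is carried by~$\M$, and
    $\nu_p(\{x\})=p^{|x|}/G(p)$. The measure $\nu_{p_0}$ is carried
    by~$\BM$, so that $\nu_{p_0}(\up x)=p_0^{|x|}$.

  \item \emph{Convergence.} The distributions $\nu_{\M_k}$ converge
    weakly to~$\nu_{p_0}$.

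  \item \emph{Decomposition.} The monoid~$\M$, the space~$\Mbar$ and
    the polynomial~$\mu$ are the products of the corresponding objects
    for the irreducible components. The number $p_0$ is the least of
    their principal roots, and
    $\nu_p=\nu_p^{(1)}\otimes\dots\otimes\nu_p^{(r)}$, where
    $\nu_p^{(i)}$ is the measure of parameter $p$ for~$\M^{(i)}$.

  \item \emph{Realization.} The function $h$ is a probability vector
    on~$\C$. Under~$\nu_p$, the sequence $(C_n)_{n\geq1}$ is a Markov
    chain on $S=\{c\in\C:h(c)>0\}$, with initial law $h$ and transition
    matrix:
    \[
      P_{c,c'}=\un_{\{c\to c'\}}\,h(c')/g(c).
    \]
    If $p<p_0$, then $S=\C$. If $p=p_0$ and $\M$ is irreducible, then
    $S=\C\setminus\{\emptyset\}$.

    Conversely, for any Markov chain $(C_n)_{n\geq1}$ with these
    parameters, the products $Y_n=C_1\cdots C_n$ converge in law
    to~$\nu_p$, and their least upper bound in $\Mbar$ exists and has
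    law~$\nu_p$.
  \end{enumerate}
\end{theorem}

The measures $\nu_p$ are called \emph{sub-uniform}, and $\nu_{p_0}$ is
the \emph{uniform measure}. By points (1) and~(3), the components of a
trace drawn from $\nu_{p_0}$ are independent. Those with principal
root~$p_0$ are almost surely infinite, and the others are almost surely
finite.

\section{Parry measure and finite traces}
\label{sec:finite}

In this section $p=p_0$ and $\nu=\nu_{p_0}$. Neither corollary is used
in the proof of Theorem~\ref{thm:main}.

\paragraph{Comparison with the Parry measure.}

For non-empty cliques $c,c'$, put
$B_{c,c'}=\un_{\{c\to c'\}}\,p_0^{|c'|}$. The transition matrix of the
associated Parry measure is obtained by normalizing $B$ with a positive
right eigenvector. The next statement, which is Lemma~2 and
Proposition~3 of~\cite{AM}, identifies it with~$P$.

\begin{corollary}
  \label{cor:parry}
  If $\M$ is irreducible, then $P_{c,c'}=B_{c,c'}\,g(c')/g(c)$ for all
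  non-empty cliques $c,c'$. Moreover $Bg=g$, and $B$ has spectral
  radius~$1$.
\end{corollary}

\paragraph{Average cost of finite traces.}

For $\phi:\M_k\to\mathbb R$ and $x\in\M$, let $\overline\phi(x)$ be the
sum of $\phi(y)$ over the traces $y\in\M_k$ such that $y\leq x$, and
let $\theta_k(x)$ be the number of these traces. The next statement
contains Theorem~6 and Lemma~3 of~\cite{AM}. It allows one to estimate
an average over $\M_k$ by running $k$ steps of the chain.

\begin{corollary}
  \label{cor:cost}
  For every trace monoid and every $\phi:\M_k\to\mathbb R$:
  \[
    \esp_\nu\,\overline\phi(C_1\cdots C_k)
    =p_0^k\,\lambda(k)\,\esp_{\nu_{\M_k}}\phi.
  \]
  If $\M$ is irreducible, then $p_0$ is a simple root of~$\mu$, and
  $\esp_\nu\,\theta_k(C_1\cdots C_k)$ converges to the finite limit\/
  $1/\nu(|C_1|=1)$.
\end{corollary}

\appendix
\section*{Appendix: proofs}

\proofof{Lemma~\ref{lem:basic}}
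(a) Let two words differ by one swap of adjacent independent letters.
After deleting the first occurrence of a letter $a$ from both, they are
equal or still differ by one such swap. Hence $a\cdot x=a\cdot y$
implies $x=y$, and left cancellation follows.

A swap can change the set of letters preceding the first $a$ only by a
letter independent of~$a$. Hence it preserves~$\In$. The first
occurrences of the letters of a subset $c\subseteq\In(x)$ can be moved
to the front one after the other, so that $c\leq x$. Conversely, if a
clique $c$ satisfies $c\leq x$, then each of its letters begins some
word representing~$x$, and thus belongs to $\In(x)$.

\smallskip
(b) and (c) Suppose that $x=c_1\cdot c_2\cdots$ with $(c_i)$ admissible
and eventually empty. Each letter of~$c_i$, for $i\geq2$, is preceded
by a letter of $c_{i-1}$ on which it depends. Hence $\In(x)=c_1$, and
uniqueness follows by cancelling $c_1$ and repeating.

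Now let $a\in A$. Let $m$ be the largest index such that $a\in D(c_m)$,
with $m=0$ if there is none. Then $a$ is independent of all letters of
$c_{m+1},c_{m+2},\dots$, and adding $a$ to $c_{m+1}$ gives a new
admissible sequence. The product of its first $n$ terms is
$c_1\cdots c_n$ if $n\leq m$, and $c_1\cdots c_n\cdot a$ if $n>m$. Thus
$x\cdot a$ has a normal form, and $\kappa_n(x)\leq\kappa_n(x\cdot a)$.
Appending letters one at a time proves existence and~(c).\qed

\proofof{Lemma~\ref{lem:cyl}}
(a) If $x\leq\xi$, then $x=\kappa_n(x)\leq\kappa_n(\xi)$. If
$x\leq\kappa_n(\xi)$, then Lemma~\ref{lem:basic}(c) gives
$\kappa_m(x)\leq\kappa_{\min(m,n)}(\xi)\leq\kappa_m(\xi)$ for all~$m$.

\smallskip
(b) By~(a), both sides depend on finitely many cliques, so it is enough
to compare them at a finite trace~$y$. Both vanish unless $y=x\cdot w$
for some trace~$w$, which is then unique. By uniqueness of normal
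forms, $y\in[c_1,\dots,c_n]$ if and only if $C_1(w)=c_n$. By
Lemma~\ref{lem:basic}, $x\cdot c\leq y$ if and only if
$c\subseteq C_1(w)$. The right-hand side of~\eqref{eq:incl} is
therefore:
\[
  \sum_{c\,:\,c_n\subseteq c\subseteq C_1(w)}(-1)^{|c|-|c_n|},
\]
which is $1$ if $C_1(w)=c_n$, and $0$ otherwise.\qed

\proofof{Lemma~\ref{lem:runs}}
Fix a total order on~$A$. Call a word \emph{lexicographic} if each of
its non-empty suffixes $v$ begins with the least letter of $\In(v)$.
Every trace has exactly one lexicographic representative, by induction
on its length. Indeed, for a non-empty trace~$x$, the first letter must
be $a=\min\In(x)$, and the rest must be the lexicographic
representative of the unique $x'$ such that $x=a\cdot x'$.

Replacing an occurrence of a letter $a$ by $aa$ changes neither the
first letter of a word nor its set~$\In$. Applied to suffixes, this
shows that $uav$ is lexicographic if and only if $uaav$ is.

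Let $R$ count, by length, the lexicographic words with no two equal
consecutive letters. All lexicographic words are obtained from these,
each exactly once, by expanding every letter into a non-empty run. This
amounts to substituting $z+z^2+\cdots=z/(1-z)$ in~$R$. The
rearrangement is valid for $|z|<p_0$, since the moduli of all terms add
up to $G(|z|)<\infty$.\qed

\proofof{Proposition~\ref{prop:root}}
By left cancellation, for $x\in\M$ and $|z|<p_0$:
\begin{equation}
  \label{eq:shift}
  \sum_{y\in\M\,:\,x\leq y}z^{|y|}=z^{|x|}G(z).
\end{equation}
Take $n=1$ and $c_1=\emptyset$ in~\eqref{eq:incl}, evaluate at
$y\in\M$, multiply by $z^{|y|}$ and sum over~$y$. This gives
$1=\mu(z)G(z)$. So $G$ is the Taylor series of~$1/\mu$, and its radius
of convergence $p_0$ is the least modulus of a root of~$\mu$.

For $z\in\mathbb C$, put:
\[
  s=s(z)=\frac{|z|}{|z|+|1-z|}.
\]
By the triangle inequality, $s\leq|z|$, with equality only if
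$z\in[0,1]$. For $|z|<p_0$ we have $|z/(1-z)|=s/(1-s)$, so
Lemma~\ref{lem:runs} gives:
\[
  |G(z)|\leq R\Bigl(\frac s{1-s}\Bigr)=G(s),
  \qquad\text{that is,}\qquad |\mu(z)|\geq\mu(s).
\]
By continuity, the last inequality also holds for $|z|=p_0$. If
$|z|=p_0$ and $z\neq p_0$, then $s<p_0$, and thus
$|\mu(z)|\geq\mu(s)=1/G(s)>0$. The circle $|z|=p_0$ contains a root,
which can therefore only be~$p_0$.

Let $N$ be the multiplicity of this root. The partial fraction
expansion of $1/\mu$ now gives $\lambda(k)\sim Kk^{N-1}p_0^{-k}$ for
some constant $K\neq0$, and \eqref{eq:ratio} follows.\qed

\proofof{Theorem~\ref{thm:main}}
\emph{Points\/ {\upshape(1)} and\/~{\upshape(2)}.}
Let $\nu_p$ be any probability measure such that $\nu_p(\Up x)=p^{|x|}$
for all~$x$. Integrating~\eqref{eq:incl} gives, for every admissible
sequence:
\begin{equation}
  \label{eq:law}
  \nu_p\bigl([c_1,\dots,c_n]\bigr)=p^{|c_1|+\dots+|c_{n-1}|}\,h(c_n).
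\end{equation}
This proves uniqueness. For $p<p_0$, the masses $p^{|x|}/G(p)$ on $\M$
define such a measure, by~\eqref{eq:shift}.

Now let $p=p_0$. Left cancellation and~\eqref{eq:ratio} give, for
$k\geq|x|$:
\[
  \nu_{\M_k}(\Up x)=\frac{\lambda(k-|x|)}{\lambda(k)}
  \xrightarrow[k\to\infty]{}p_0^{|x|}.
\]
By~\eqref{eq:incl}, the law of $(C_1,\dots,C_n)$ under $\nu_{\M_k}$
therefore converges for each~$n$. These laws live on finite sets of
admissible sequences, so their limits are probability distributions,
consistent as $n$ varies. By Kolmogorov's theorem, they are the
marginals of a probability measure $\nu_{p_0}$ on~$\Mbar$.

By construction, $\nu_{\M_k}(E)\to\nu_{p_0}(E)$ for every event $E$
depending on finitely many cliques. This gives weak convergence, since
every continuous function on $\Mbar$ is a uniform limit of functions of
finitely many cliques. By Lemma~\ref{lem:cyl}(a) we may take $E=\Up x$,
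whence $\nu_{p_0}(\Up x)=p_0^{|x|}$. We may also take
$E=\{x\}=[C_1(x),\dots,C_{\tau(x)}(x),\emptyset]$, whence
$\nu_{p_0}(\{x\})=0$. As $\M$ is countable, $\nu_{p_0}(\BM)=1$.

\medskip
\emph{Point\/~{\upshape(3)}.}
Letters of different components are independent, so
$\M=\prod_i\M^{(i)}$. A clique of $\M$ is an arbitrary tuple of cliques
of the~$\M^{(i)}$. Hence $\mu$ is the product of their M\"obius
polynomials, and $p_0$ is the least of their principal roots. In
particular each $\nu_p^{(i)}$ is defined.

The relation $c\to c'$ holds if and only if it holds in each component.
Hence $\Mbar=\prod_i\overline{\M^{(i)}}$, as a topological space and as
a measurable space, and $\kappa_n$ acts componentwise. For
$x=(x_1,\dots,x_r)$ we thus have $\Up x=\prod_i\Up x_i$. The product of
the $\nu_p^{(i)}$ gives this set the mass
$\prod_ip^{|x_i|}=p^{|x|}$, so it equals $\nu_p$ by uniqueness.

\medskip
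\emph{Point\/~{\upshape(4)}.}
Formula~\eqref{eq:law} for $n=1$ says that $h$ is the law of~$C_1$.
Summing it over $c_2$ for $n=2$ gives
$g(c)=\sum_{c':\,c\to c'}h(c')$. Hence $P$ is a stochastic matrix
on~$S$. For an admissible sequence in~$S$, the following product
telescopes:
\[
  h(c_1)P_{c_1,c_2}\cdots P_{c_{n-1},c_n}
  =p^{|c_1|+\dots+|c_{n-1}|}\,h(c_n)
  =\nu_p\bigl([c_1,\dots,c_n]\bigr).
\]
The left-hand sides add up to~$1$, so all other sequences have
probability zero. Thus $\nu_p$ is the law of the Markov chain with
parameters $(h,P)$.

For the converse, such a chain is a random element $\xi$ of $\Mbar$
with law~$\nu_p$, and $Y_n=\kappa_n(\xi)$. Since $Y_n$ and $\xi$ share
their first $n$ cliques, $Y_n$ tends to $\xi$ pointwise, hence in law.
By Lemma~\ref{lem:cyl}(a), an element $\zeta$ is an upper bound of all
the $Y_n$ if and only if $\kappa_n(\xi)\leq\kappa_n(\zeta)$ for
all~$n$, that is, $\xi\leq\zeta$. So $\xi$ is their least upper bound.

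It remains to determine~$S$. If $p<p_0$, then
$h(c)\geq\nu_p(\{c\})>0$ for every clique~$c$. Let $p=p_0$, so that
$h(\emptyset)=\mu(p_0)=0$, and assume that $\M$ is irreducible. We show
that $h(c)>0$ for $c\neq\emptyset$, by downward induction on~$|c|$. If
$D(c)=A$, then no clique strictly contains~$c$, and
$h(c)=p^{|c|}>0$. Otherwise $D(c)$ is a non-empty proper subset of~$A$,
so irreducibility provides two dependent letters $a\in D(c)$ and
$b\notin D(c)$. Consider the cliques:
\[
  c'=\{a\}\cup\bigl(c\setminus D(\{a\})\bigr),\qquad c''=c\cup\{b\}.
\]
We have $c\to c'$, since $c'\subseteq\{a\}\cup c\subseteq D(c)$. We
have $c'\to c''$, since each letter of $c''$ depends on $a$ or belongs
to~$c'$. As $|c''|=|c|+1$, the induction hypothesis
and~\eqref{eq:law} give:
\[
  h(c)\geq\nu_p\bigl([c,c',c'']\bigr)=p^{|c|+|c'|}\,h(c'')>0.
\]
This finishes the proof of Theorem~\ref{thm:main}.\qed

\proofof{Corollary~\ref{cor:parry}}
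By Theorem~\ref{thm:main}(4), $g$ is positive and $P$ is stochastic on
the non-empty cliques. The formula for $P$ is a rewriting of
$h(c')=p_0^{|c'|}g(c')$. Summing it over $c'$ gives $Bg=g$. It also
shows that $B$ is similar to a stochastic matrix, so that its spectral
radius is~$1$.\qed

\proofof{Corollary~\ref{cor:cost}}
A trace of length $k$ has height at most~$k$. By
Lemma~\ref{lem:cyl}(a), we thus have
$\overline\phi(C_1\cdots C_k)=\sum_{y\in\M_k}\phi(y)\,\un_{\Up y}$, and
integrating gives the first formula. For $\phi=1$ it reads
$\esp_\nu\,\theta_k(C_1\cdots C_k)=p_0^k\lambda(k)$. Moreover:
\[
  -p_0\,\mu'(p_0)=\sum_{c\in\C}(-1)^{|c|-1}\,|c|\,p_0^{|c|}
  =\sum_{a\in A}h(\{a\})=\nu(|C_1|=1).
\]
If $\M$ is irreducible, this number is positive by
Theorem~\ref{thm:main}(4). The root $p_0$ is then simple, and the
partial fraction expansion of $1/\mu$ gives
$p_0^k\lambda(k)\to1/\bigl(-p_0\,\mu'(p_0)\bigr)$.\qed

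\end{document}
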